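\documentclass[a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Sing}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\title[Non-convergence of synchronous couplings]{Synchronous reflected Brownian motions need not converge in bounded Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J65; Secondary 60H10, 37H15}
\keywords{Reflected Brownian motion, synchronous coupling, Skorokhod equation, Lyapunov function, perforated domain, invariant measure}

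\begin{document}

\begin{abstract}
We study two normally reflected Brownian motions driven by the same noise. In every dimension $d\ge3$ we construct bounded smooth domains of $\R^d$ in which, from any two distinct starting points, the distance between them almost surely does not tend to zero. Such domains were conjectured to exist in $\R^3$ by Burdzy, Chen and Pal. Our domains are balls of radius $R$ with $k$ well separated holes of unit radius. The particles converge if $k<R^{d-2}$ and do not converge if $k$ is a large multiple of $R^{d-2}$. We also extend the theorem of Burdzy, Chen and Pal on the three-dimensional torus to all $d\ge3$. In both settings the pair has an invariant law which does not charge the diagonal. The proof uses a submartingale built from the logarithm of an exterior product.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded smooth domain in $\R^d$ or in the flat torus $\mathbb T^d=\R^d/\mathbb Z^d$, and let $n$ be its inward unit normal. Given a standard $d$-dimensional Brownian motion $B$ and points $x,y\in\overline D$, we study the system
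\begin{equation}\label{eq:system}
X_t=x+B_t+\int_0^t n(X_s)\,d\ell^X_s,\qquad
Y_t=y+B_t+\int_0^t n(Y_s)\,d\ell^Y_s .
\end{equation}
Both particles stay in $\overline D$. The local times $\ell^X,\ell^Y$ are continuous and nondecreasing, start from zero, and grow only when the corresponding particle is on $\partial D$. The system has a unique strong solution by Lions and Sznitman \cite{LS}, and $(X,Y)$ is a strong Markov process. It is called the \emph{synchronous coupling}. The difference $X-Y$ changes only at the boundary. Reflection tends to remove its normal component, while a concave boundary stretches its tangential component. Our aim is to show that the second effect can prevail in a bounded Euclidean domain.

\bigskip

In a convex domain the distance $|X_t-Y_t|$ is nonincreasing. Cranston and Le Jan \cite{CL1,CL2} proved that it does not vanish in finite time in a disc, and in a class of smooth strictly convex planar domains. Burdzy and Chen \cite{BC} proved that it tends to zero in planar polygonal domains and in certain planar Lipschitz domains. For smooth planar domains, Burdzy, Chen and Jones \cite{BCJ} found a formula for the Lyapunov exponent and deduced exponential convergence when there is at most one hole. They raised the question whether convergence can fail in a bounded planar domain. The derivative of the flow in a smooth domain of any dimension was identified by Burdzy \cite{B}.

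The closest earlier work is that of Burdzy, Chen and Pal \cite{BCP}. They proved that the distance does not tend to zero outside a sufficiently small ball in the three-dimensional torus. Their proof uses excursion theory and the derivative of the flow. A torus has no outer boundary, whereas the boundary of a bounded Euclidean domain always has convex parts. They conjectured that non-convergence also occurs in bounded subsets of $\R^3$, and proposed a large ball from which many well separated unit balls are removed. To our knowledge, no bounded Euclidean example has been established in any dimension. We prove that domains of the proposed shape give examples for every $d\ge3$.

For smooth stochastic flows, it is classical to study two nearby points by adding a function on the sphere bundle to the logarithm of their distance; see Baxendale and Stroock \cite{BS}. We follow this scheme. The additional difficulty is that reflection can annihilate a vector, so the added function has to be singular. Near a sphere centred at $a$, we take the singular part to be $\log|(X-a)\wedge(Y-a)|$. Reflection only multiplies this exterior product by a scalar. Between reflections, its norm is a constant multiple of a Bessel process of dimension $d-1\ge2$. This allows us to work directly with the pair, without differentiating the flow.

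\subsection{Domains and main results}

Write $B(a,r)$ for an open ball. We consider the domains
\begin{equation}\label{eq:domain}
D=B(0,1)\setminus\bigcup_{j=1}^k\overline{B(a_j,r_j)},
\end{equation}
where the removed closed balls, called \emph{holes}, are disjoint subsets of $B(0,1)$.

\begin{theorem}[Non-convergence in a Euclidean domain]\label{thm:ball}
Let $d\ge3$ and $0<\eta<1$. There are constants $L=L(d)$ and $K=K(d,\eta)$ with the following property. Suppose that the balls $B(a_j,Lr_j)$ are disjoint subsets of $B(0,1-\eta)$ and that
\begin{equation}\label{eq:many}
\sum_{j=1}^k r_j^{d-2}\ge K .
\end{equation}
Then there is $\delta_0>0$ such that, for all distinct $x,y$ in the closure of the domain \eqref{eq:domain}, almost surely
\begin{equation}\label{eq:conclusion}
X_t\ne Y_t\ \text{ for all }t\ge0,\qquad \limsup_{t\to\infty}|X_t-Y_t|\ge\delta_0 .
\end{equation}
\end{theorem}

The assumptions can always be met. For small $r$, a cubic grid of mesh $2Lr$ provides of order $r^{-d}$ holes of radius $r$, and the sum in \eqref{eq:many} is then of order $r^{-2}$. The next elementary result shows that a lower bound on this sum is necessary. Let $\omega$ be the area of the unit sphere $\Sph$.

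\begin{theorem}[Convergence with few holes]\label{thm:few}
In every domain \eqref{eq:domain}, for all $x,y\in\overline D$, almost surely
\[
\limsup_{t\to\infty}\frac1t\log|X_t-Y_t|\le\frac{\omega}{2|D|}\Bigl(\sum_{j=1}^kr_j^{d-2}-1\Bigr).
\]
\end{theorem}

After scaling, take $k$ unit holes in a ball of radius $R$, placed as in Theorem~\ref{thm:ball}. The particles converge exponentially fast if $k<R^{d-2}$ and do not converge if $k\ge KR^{d-2}$. Thus the number of holes must be large in relation to $R$, and the two theorems determine its order.

When there is no outer boundary, one hole is enough.

\begin{theorem}[Non-convergence on a torus]\label{thm:torus}
Let $d\ge3$, $k\ge1$ and $D=\mathbb T^d\setminus\bigcup_{j\le k}\overline{B(a_j,r_j)}$. Suppose that $Lr_j<1/2$ for all $j$ and that the balls $B(a_j,Lr_j)$ are disjoint. Then there is $\delta_0>0$ such that \eqref{eq:conclusion} holds almost surely, in the distance of the torus, for all distinct $x,y\in\overline D$.
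\end{theorem}

The case $d=3$, $k=1$ corresponds to the theorem of \cite{BCP}. Property \eqref{eq:conclusion} would still allow the distance to tend to zero in probability. Our last result excludes this.

\begin{theorem}[An invariant law off the diagonal]\label{thm:invariant}
Under the assumptions of Theorem~\ref{thm:ball} or Theorem~\ref{thm:torus}, there is $p>0$ such that, for all distinct $x,y\in\overline D$,
\begin{equation}\label{eq:fraction}
\liminf_{t\to\infty}\frac1t\int_0^t\PP\bigl(|X_s-Y_s|\ge p\bigr)\,ds\ge p .
\end{equation}
Moreover, $(X,Y)$ has an invariant probability measure which gives no mass to the diagonal.
\end{theorem}

We make no claim about the planar question of \cite{BCJ}. The assumption $d\ge3$ is used both for the singular part and for the sign of the expansion constant defined below.

Section~\ref{sec:pair} collects basic facts and proves Theorem~\ref{thm:few}. Section~\ref{sec:profiles} constructs the functions attached to a single sphere. In Section~\ref{sec:separation} we combine them and prove Theorems~\ref{thm:ball} and~\ref{thm:torus}. Section~\ref{sec:invariant} proves Theorem~\ref{thm:invariant}.

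\section{The pair process}\label{sec:pair}

\subsection{Notation and It\^o's formula}

For $x\ne y$ we write $z=x-y$ and $v=z/|z|$. We also put $Z=X-Y$ and $\Lambda=\ell^X+\ell^Y$. On the torus, the difference of two nearby points means its shortest representative. The exterior product $x\wedge y$ has coordinates $x_iy_j-x_jy_i$, $i<j$. For a unit vector $v$, the number $|x\wedge v|$ is the distance from $x$ to the line $\R v$.

Define
\[
\A=\frac12\sum_{i=1}^d(\partial_{x_i}+\partial_{y_i})^2,\qquad N_x=n(x)\cdot\nabla_x,\qquad N_y=n(y)\cdot\nabla_y .
\]
The operator $N_x$ is used only when $x\in\partial D$, and $N_y$ only when $y\in\partial D$. Note that $\A$ differentiates at fixed $z$. As long as the pair stays where $T$ is smooth,
\begin{equation}\label{eq:ito}
dT(X,Y)=\A T\,dt+N_xT\,d\ell^X+N_yT\,d\ell^Y+(\nabla_x+\nabla_y)T\cdot dB .
\end{equation}
Taking a smooth function of one particle with normal derivative $1$, we get
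\begin{equation}\label{eq:localtime}
\E\Lambda_t\le C(1+t),
\end{equation}
uniformly in the starting points. Outside Section~\ref{sec:profiles}, the constants $C$ may depend on $D$.

\subsection{Domains with few holes}

Let $\kappa=1/r_j$ on the boundary of the $j$-th hole and $\kappa=-1$ on the outer sphere. The following is the usual estimate for the Skorokhod equation, as in \cite{LS}, with the sign of the curvature retained.

\begin{lemma}[Distance estimate]\label{lem:distance}
For $x\in\partial D$ and $y\in\overline D$,
\begin{equation}\label{eq:normal}
n(x)\cdot z\le\tfrac12\kappa(x)|z|^2 .
\end{equation}
Consequently $|Z_t|^2\le|Z_0|^2e^{I_t}$, where
\[
I_t=\int_0^t\kappa(X_s)\,d\ell_s^X+\int_0^t\kappa(Y_s)\,d\ell_s^Y .
\]
On the torus these statements hold for arbitrary lifts to $\R^d$.
\end{lemma}

\begin{proof}
On the $j$-th hole, expand $|x-a_j-z|^2\ge r_j^2$. On the outer sphere, expand $|x-z|^2\le1$. This gives \eqref{eq:normal}. The process $Z$ has finite variation, and
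\[
d|Z|^2=2Z\cdot n(X)\,d\ell^X-2Z\cdot n(Y)\,d\ell^Y\le|Z|^2\,dI .
\]
Hence $|Z|^2e^{-I}$ is nonincreasing.
\end{proof}

We shall use twice the solvability of the Neumann problem. For smooth data, the problem $\Delta u=f$ in $D$, $\partial_nu=g$ on $\partial D$, has a solution in $C^\infty(\overline D)$ if and only if $\int_Df=-\int_{\partial D}g$. The minus sign appears because $n$ points inward.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $q=|D|^{-1}\int_{\partial D}\kappa=\omega|D|^{-1}(\sum_jr_j^{d-2}-1)$, and solve $\Delta u=-q$, $\partial_nu=\kappa$. It\^o's formula gives
\[
\int_0^t\kappa(X_s)\,d\ell^X_s=\frac{qt}2+u(X_t)-u(x)-\int_0^t\nabla u(X_s)\cdot dB_s .
\]
Since $u$ and $\nabla u$ are bounded, the right side is $qt/2+o(t)$ almost surely. The same holds for $Y$. Thus $I_t/t\to q$, and Lemma~\ref{lem:distance} applies.
\end{proof}

\section{Profiles near a sphere}\label{sec:profiles}

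In this section $d\ge3$, the sphere is $\Sph$, and $v\in\Sph$ is an independent variable. We seek a function $H(x,v)$ which equals $\log|x\wedge v|$ on the sphere, up to a constant. Then $\log|z|+H(x,z/|z|)$ does not change when a normal vector is added to $z$ at the boundary. We also want $H$ to be nearly subharmonic in $x$. Constants $C$ in this section depend only on $d$.

\subsection{The expansion constant}

Let $\sigma$ be the uniform probability measure on $\Sph$. Fix orthogonal unit vectors $\xi_0$ and $v$, and set
\begin{equation}\label{eq:lambda}
\mathsf k(\xi)=\frac2{|\xi-\xi_0|^d}+d-2,\qquad
\lambda_d=1+\int\log|\xi\wedge v|\;\mathsf k(\xi)\,d\sigma(\xi).
\end{equation}
The integral converges, because $|\xi\wedge v|^2=1-(\xi\cdot v)^2$ and $|\xi\cdot v|\le|\xi-\xi_0|$. The first term in $\lambda_d$ accounts for stretching by curvature, and the second for the loss of normal components. This balance was introduced in \cite{BCJ}, and its three-dimensional value was computed by excursion theory in \cite{BCP}. Here the kernel arises from a normal derivative.

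\begin{lemma}[Normal derivative at the equator]\label{lem:dtn}
Let $f$ be a smooth function on $\Sph$ which depends only on $(\xi\cdot v)^2$. Let $W$ be harmonic in $\{|x|>1\}$, tend to zero at infinity, and have boundary values $f-\int f\,d\sigma$. Then its radial derivative at $\xi_0$ is
\[
\partial_rW(\xi_0)=\int\bigl(f(\xi)-f(\xi_0)\bigr)\mathsf k(\xi)\,d\sigma(\xi).
\]
\end{lemma}

\begin{proof}
The exterior Poisson kernel is $(|x|^2-1)|x-\xi|^{-d}$, and its integral against $\sigma$ is $|x|^{2-d}$; see \cite[Chapter~4]{ABR}. Hence, for $r>1$,
\[
W(r\xi_0)=(r^2-1)\int\frac{f(\xi)-f(\xi_0)}{|r\xi_0-\xi|^d}\,d\sigma(\xi)
+\Bigl(f(\xi_0)-\int f\,d\sigma\Bigr)r^{2-d}.
\]
We have $f(\xi)-f(\xi_0)=O(|\xi-\xi_0|^2)$ and $|r\xi_0-\xi|\ge|\xi_0-\xi|$. Dominated convergence gives the derivative at $r=1$.
\end{proof}

\begin{lemma}[Positivity of the expansion constant]\label{lem:lambda}
We have
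\[
\lambda_3=\sqrt2-1+\log2-\log(1+\sqrt2)>0.22,\qquad \lambda_d\ge3\log2-2>0\quad(d\ge4).
\]
\end{lemma}

\begin{proof}
Write $\xi=s\xi_0+\sqrt{1-s^2}\,\xi'$. Under $\sigma$, the vector $\xi'$ is uniform on the unit sphere of $\xi_0^\perp$ and independent of $s$. The kernel $\mathsf k$ depends only on $s$.

Let $d=3$. Then $s$ is uniform on $[-1,1]$, and the average of $\log|\xi\wedge v|$ over $\xi'$ is
\[
\frac1{4\pi}\int_0^{2\pi}\log\bigl(s^2\cos^2\theta+\sin^2\theta\bigr)\,d\theta=\log\frac{1+|s|}2 .
\]
Therefore
\[
\lambda_3-1=\int_0^1\log\frac{1+s}2\,ds+\int_{-1}^1(2-2s)^{-3/2}\log\frac{1+|s|}2\,ds .
\]
The first integral equals $\log2-1$. Integration by parts turns the second into
\[
\int_{-1}^0\frac{ds}{(1-s)\sqrt{2-2s}}-\int_0^1\frac{ds}{(1+s)\sqrt{2-2s}}=\sqrt2-1-\log(1+\sqrt2).
\]

Now let $d\ge4$. For $f=(\xi\cdot v)^2$, the function in Lemma~\ref{lem:dtn} is
\[
W(x)=\bigl((x\cdot v)^2-|x|^2/d\bigr)|x|^{-d-2},
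\]
and $\partial_rW(\xi_0)=1$. Thus $d\nu=(\xi\cdot v)^2\,\mathsf k\,d\sigma$ is a probability measure, and
\[
\lambda_d=1-\int\varphi\bigl((\xi\cdot v)^2\bigr)\,d\nu,\qquad \varphi(t)=-\frac{\log(1-t)}{2t}.
\]
The function $\varphi$ is increasing, and $(\xi\cdot v)^2=(1-s^2)(\xi'\cdot v)^2\le(\xi'\cdot v)^2$. The density of $\nu$ is a function of $s$ times $(\xi'\cdot v)^2$. Hence, under $\nu$, the variable $(\xi'\cdot v)^2$ has the beta law with parameters $3/2$ and $(d-2)/2$. These laws decrease stochastically with $d$, since their likelihood ratios are monotone. Comparing with $d=4$, we obtain
\[
1-\lambda_d\le\frac32\int_0^1\varphi(t)\sqrt t\,dt=3-3\log2 .\qedhere
\]
\end{proof}

\subsection{The singular part}

The boundary function $\log|x\wedge v|$ is infinite at the poles $x=\pm v$. We keep this exact expression in a neighbourhood of each pole and let the singularity end a short distance from the sphere.

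Fix a smooth function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Fix also a smooth, even, convex function $\gamma\ge0$ with zero set $[-1,1]$ and $|\gamma'|\le1$. For $0<\varepsilon\le1/10$, define
\begin{align*}
\psi(p,v)&=\tfrac12\log\bigl(|p\wedge v|^2+\varepsilon^2\gamma(p\cdot v/\varepsilon)^2\bigr),\\
S_\varepsilon(x,v)&=\sum_\pm\zeta(|x\pm v|/\varepsilon)\,\psi(x\pm v,v),
\end{align*}
and let $\Sigma_\varepsilon=\{(sv,v):v\in\Sph,\ \bigl||s|-1\bigr|\le\varepsilon\}$.

\begin{lemma}[Properties of the singular part]\label{lem:singular}
The function $S_\varepsilon:\R^d\times\Sph\to[-\infty,\infty)$ is continuous and even in $v$. It equals $-\infty$ on $\Sigma_\varepsilon$, is smooth elsewhere, and vanishes unless $x$ is within $3\varepsilon$ of a pole. Moreover:
\begin{enumerate}[(i)]
\item $S_\varepsilon\ge\min(0,\log|x\wedge v|)$, and $S_\varepsilon=\log|x\wedge v|$ when $x$ is within $\varepsilon$ of a pole.
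\item For $\xi\in\Sph$ we have $\log|\xi\wedge v|=S_\varepsilon(\xi,v)+f_\varepsilon(\xi,v)$, where
\[
f_\varepsilon(\xi,v)=\Bigl(1-\sum_\pm\zeta(|\xi\pm v|/\varepsilon)\Bigr)\log|\xi\wedge v|
\]
is smooth when defined to be zero at the poles.
\item $\Delta_xS_\varepsilon\ge-C_1\varepsilon^{-2}|\log\varepsilon|$ outside $\Sigma_\varepsilon$, with $C_1=C_1(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions and (i) follow from the definition, since $(x\pm v)\wedge v=x\wedge v$ and the two cutoffs have disjoint supports. If $|\xi|=1$ and $|\xi\pm v|\le3\varepsilon$, then
\[
|(\xi\pm v)\cdot v|=\tfrac12|\xi\pm v|^2\le\varepsilon .
\]
The term containing $\gamma$ therefore vanishes, which proves (ii).

For (iii), write $\psi=\frac12\log q$. Then
\[
\Delta_pq=2(d-1)+2\gamma'^2+2\gamma\gamma''\ge4,\qquad
|\nabla_pq|^2=4|p\wedge v|^2+4\varepsilon^2\gamma^2\gamma'^2\le4q .
\]
Hence $\Delta_p\psi\ge0$ wherever $q>0$. This covers the region $|p|\le2\varepsilon$, where the cutoff is $1$. For $2\varepsilon\le|p|\le3\varepsilon$, the function $\psi-\log\varepsilon$ is a fixed smooth function of $(p/\varepsilon,v)$, and the bound follows by scaling.
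\end{proof}

\subsection{Profiles for a hole and for the outer sphere}

\begin{dfn}[Profile]
A \emph{profile} is a function $H=S_\varepsilon+V$, where $V$ is smooth on $\R^d\times\Sph$ and even in $v$, such that for some constant $c_H$
\[
H(\xi,v)=\log|\xi\wedge v|+c_H,\qquad \xi,v\in\Sph .
\]
\end{dfn}

For a hole we need a compactly supported profile whose gain on the boundary exceeds its loss in the interior. The bound on the loss must not depend on $v$.

\begin{proposition}[The profile of a hole]\label{prop:hole}
There exist $L\ge8$, a profile $H$, a real number $b_*$ and a smooth function $e_*\ge0$ with compact support in $B(0,L)$, all depending only on $d$, such that:
\begin{enumerate}[(i)]
\item $H(x,v)=0$ for $|x|\ge L/2$;
\item $\Delta_xH(x,v)\ge-e_*(x)$ whenever $|x|\ge1$ and $H(x,v)>-\infty$;
\item $1+\partial_rH(\xi,v)=b_*$ whenever $|\xi|=1$ and $\xi\cdot v=0$;
\item $\omega b_*-\int e_*\,dx\ge\omega\lambda_d/2$.
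\end{enumerate}
\end{proposition}

\begin{proof}
We first compensate for the negative part of $\Delta_xS_\varepsilon$. Put
\[
F(p)=C_1\varepsilon^{-2}|\log\varepsilon|\,\zeta\bigl(|p|/(2\varepsilon)\bigr),\qquad
m_\varepsilon=\int F\,dp=O(\varepsilon^{d-2}|\log\varepsilon|).
\]
Let $U_0$ be the solution of $\Delta U_0=F$ which vanishes at infinity. It is smooth and radial. By Newton's theorem, $|U_0(p)|\le Cm_\varepsilon|p|^{2-d}$ everywhere, and $U_0$ is a fixed multiple of $m_\varepsilon|p|^{2-d}$ for $|p|\ge6\varepsilon$. Set $U(x,v)=U_0(x-v)+U_0(x+v)$. Lemma~\ref{lem:singular} gives
\begin{equation}\label{eq:subharmonic}
\Delta_x(S_\varepsilon+U)\ge0\quad\text{outside }\Sigma_\varepsilon .
\end{equation}

Next we restore the boundary values. On the sphere, the function $f=f_\varepsilon-U$ is smooth and depends only on $(\xi\cdot v)^2$. In particular, its mean does not depend on $v$. Let $W(\cdot,v)$ be the associated harmonic function from Lemma~\ref{lem:dtn}. By boundary regularity and rotation covariance, $W$ is smooth on $\{|x|\ge1\}\times\Sph$. Extend it smoothly to $\R^d\times\Sph$, keeping it even in $v$. Since its boundary values have mean zero,
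\begin{equation}\label{eq:decay}
|W|+|x|\,|\nabla_xW|\le C_\varepsilon|x|^{1-d},\qquad |x|\ge2,
\end{equation}
where $C_\varepsilon$ depends on $d$ and $\varepsilon$.

Let $\chi$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. For $L\ge8$, put
\[
H(x,v)=S_\varepsilon(x,v)+\chi(|x|/L)\bigl(U(x,v)+W(x,v)\bigr).
\]
On the sphere, $H=\log|\xi\wedge v|-\int f\,d\sigma$. Thus $H$ is a profile and satisfies (i). By \eqref{eq:subharmonic}, $\Delta_xH\ge0$ for $1\le|x|\le L/4$, outside $\Sigma_\varepsilon$. For $L/4\le|x|\le L/2$, the function $U+W$ is harmonic, and \eqref{eq:decay} gives
\[
|\Delta_xH|\le Cm_\varepsilon L^{-d}+C_\varepsilon L^{-d-1}.
\]
We can therefore choose $e_*$ so that (ii) holds and
\begin{equation}\label{eq:loss}
\int e_*\,dx\le Cm_\varepsilon+C_\varepsilon/L .
\end{equation}

Rotation covariance gives (iii). Near the equator, $S_\varepsilon$ vanishes and $\partial_rU=O(m_\varepsilon)$. Also $f_\varepsilon(\xi_0,v)=0$. By Lemma~\ref{lem:dtn},
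\[
b_*=1+\int f_\varepsilon\,\mathsf k\,d\sigma-\int\bigl(U(\xi,v)-U(\xi_0,v)\bigr)\mathsf k\,d\sigma+O(m_\varepsilon),
\]
and $b_*$ does not depend on $L$. The first integral tends to $\lambda_d-1$ as $\varepsilon\downarrow0$, by dominated convergence. The second is $O(m_\varepsilon)$. Indeed, on $\{|\xi\cdot v|\le1/2\}$ we have
\[
|U(\xi,v)-U(\xi_0,v)|\le Cm_\varepsilon(\xi\cdot v)^2 .
\]
On the rest of the sphere, $\mathsf k$ is bounded and $|\xi\pm v|^{2-d}$ is integrable. Hence $b_*\to\lambda_d$, which is positive by Lemma~\ref{lem:lambda}. In view of \eqref{eq:loss}, we obtain (iv) by choosing first $\varepsilon$ small and then $L$ large.
\end{proof}

From now on, $\varepsilon$ and $L$ have the values chosen in this proof. For the outer sphere, any finite loss is acceptable.

\begin{lemma}[The profile of the outer sphere]\label{lem:outer}
For $0<\eta<1$ there is a profile $H_0$, with singular part $S_{\eta/10}$, which vanishes for $|x|\le1-\eta/2$ and satisfies $\partial_rH_0(\xi,v)=0$ whenever $|\xi|=1$ and $\xi\cdot v=0$. There is a constant $e_0=e_0(d,\eta)\ge0$ such that $\Delta_xH_0\ge-e_0$ wherever $|x|\le1$ and $H_0>-\infty$.
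\end{lemma}

\begin{proof}
Take a smooth function $\chi_0$ equal to $0$ on $[0,1-\eta/2]$ and to $1$ near $1$, and put
\[
H_0(x,v)=S_{\eta/10}(x,v)+\chi_0(|x|)\,f_{\eta/10}(x/|x|,v).
\]
This function vanishes whenever $x\cdot v=0$. The other assertions follow from Lemma~\ref{lem:singular}.
\end{proof}

\section{Separation of the particles}\label{sec:separation}

Choose $K$ so that
\begin{equation}\label{eq:K}
\tfrac12\omega\lambda_dK>\omega+e_0|B(0,1)| .
\end{equation}
In the rest of the paper, $D$ satisfies the assumptions of Theorem~\ref{thm:ball} or of Theorem~\ref{thm:torus}. On the torus, all terms belonging to the outer sphere are omitted. By a \emph{centre} we mean the centre of any boundary sphere.

Extend the profiles to nonzero second arguments by homogeneity of degree zero, and define
\begin{align*}
P(x,z)&=\log|z|+H_0(x,z)+\sum_{j=1}^kH\Bigl(\frac{x-a_j}{r_j},z\Bigr),\\
G(x,y)&=\tfrac12\bigl(P(x,x-y)+P(y,x-y)\bigr).
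\end{align*}
Since $P$ is even in $z$, the function $G$ is symmetric. Near each boundary sphere, only the profile of that sphere is nonzero. Put
\[
e(x)=e_0+\sum_{j=1}^kr_j^{-2}e_*\Bigl(\frac{x-a_j}{r_j}\Bigr),
\]
and let $b=b_*/r_j$ on the boundary of the $j$-th hole and $b=-1$ on the outer sphere. Wherever $G$ is finite,
\begin{equation}\label{eq:AG}
\A G\ge-\tfrac14\bigl(e(x)+e(y)\bigr).
\end{equation}
By Proposition~\ref{prop:hole}(iv), the $j$-th hole contributes at least $\omega\lambda_dr_j^{d-2}/2$ to $\int_{\partial D}b-\int_De$. The outer sphere contributes at least $-\omega-e_0|B(0,1)|$. Using \eqref{eq:many} and \eqref{eq:K} in the Euclidean case, we obtain in both settings
\begin{equation}\label{eq:balance}
\int_{\partial D}b>\int_De .
\end{equation}

\subsection{The boundary derivative}

The individual terms of $N_xG$ are of order $1/|z|$, and they are also singular near the poles. The next lemma shows that their sum is bounded below and identifies it for tangential directions.

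\begin{lemma}[Boundary estimate]\label{lem:boundary}
There are $C,\delta_1>0$ such that
\[
N_xG(x,y)\ge\tfrac12b(x)-C\bigl(|n(x)\cdot v|+|z|\bigr)
\]
whenever $x\in\partial D$, $y\in\overline D$, $0<|z|\le\delta_1$ and $G(x,y)>-\infty$.
\end{lemma}

\begin{proof}
There are finitely many spheres. After translation and scaling, we may assume that $x\in\Sph$ and $n=n(x)=\iota x$, where $\iota=1$ for a hole and $\iota=-1$ for the outer sphere. Near this sphere, $P=\log|z|+S_{\varepsilon'}+V$, with $\varepsilon'=\varepsilon$ or $\varepsilon'=\eta/10$. Write $\nabla_1$ and $\nabla_2$ for the gradients in the two arguments. On the sphere, $P(x,z)=\log|x\wedge z|+\mathrm{const}$. Hence
\begin{equation}\label{eq:invariance}
n(x)\cdot\nabla_2P(x,z)=0,\qquad |x|=1,\quad x\wedge z\ne0 .
\end{equation}
It follows that
\begin{equation}\label{eq:NG}
2N_xG=n\cdot\nabla_1P(x,v)+\frac1{|z|}\,n\cdot\nabla_2P(x-|z|v,v).
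\end{equation}

Suppose first that $x$ is at distance at least $\varepsilon'/2$ from both poles $\pm v$. Then $|w\wedge v|=|x\wedge v|$ is bounded below for $w\in[x,y]$, so the derivatives of $P$ at the points $(w,v)$ are uniformly bounded. By \eqref{eq:invariance} and Taylor's formula,
\[
2N_xG=Q(x,v)+O(|z|),\qquad
Q(x,v)=n\cdot\nabla_1P(x,v)-(v\cdot\nabla_1)(n\cdot\nabla_2)P(x,v),
\]
where $n$ and $v$ are held fixed as directions of differentiation. If $n\cdot v=0$, we may differentiate \eqref{eq:invariance} along the sphere in the direction $v$. The derivative of the normal is $\iota v$, and $v\cdot\nabla_2P(x,v)=1$ by homogeneity. Therefore
\[
(v\cdot\nabla_1)(n\cdot\nabla_2)P(x,v)=-\iota .
\]
Thus $Q=n\cdot\nabla_1P+\iota=b$ for tangential $v$, by Proposition~\ref{prop:hole}(iii) and Lemma~\ref{lem:outer}. The function $Q$ is bounded in the region considered and is Lipschitz on $\{|n\cdot v|\le1/2\}$. Hence $|Q-b|\le C|n\cdot v|$, which proves the assertion in this case.

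Suppose now that $x$ is within $\varepsilon'/2$ of a pole and $|z|<\varepsilon'/2$. Then $|n\cdot v|\ge1/2$, so it suffices to show that $N_xG$ is bounded. Both $x$ and $y$ are within $\varepsilon'$ of that pole, and $|x\wedge z|=|y\wedge z|=|x\wedge y|$. By Lemma~\ref{lem:singular}(i), in a neighbourhood of $(x,y)$,
\[
G=\log|x\wedge y|+\tfrac12\bigl(V(x,z)+V(y,z)\bigr).
\]
The exterior product is linear in $x$, so $N_x\log|x\wedge y|=\iota$. By the definition of a profile, $V(x,\cdot)$ is constant near $v$. Thus \eqref{eq:invariance} and \eqref{eq:NG} hold for the remaining term, with $V$ in place of $P$. Since $V$ is smooth on $\R^d\times\Sph$, the mean value theorem shows that this term has a bounded normal derivative.
\end{proof}

\subsection{A Lyapunov function}

We add two bounded terms to $G$. The first removes the error $|n\cdot v|$. The second turns the integral inequality \eqref{eq:balance} into pointwise inequalities.

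\begin{proposition}[Positive drift near the diagonal]\label{prop:lyapunov}
There are $\delta_0,c_0>0$ and a continuous function
\[
\Phi:\{(x,y)\in\overline D{}^2:|z|\le\delta_0\}\to[-\infty,0]
\]
which equals $-\infty$ on the diagonal and is the sum of $G$ and a bounded smooth function elsewhere. Outside the closed set $\Sing=\{\Phi=-\infty\}$, it is smooth and satisfies
\begin{equation}\label{eq:drift}
\A\Phi\ge c_0,\qquad N_x\Phi\ge0,\qquad N_y\Phi\ge0 .
\end{equation}
If $(x,y)\in\Sing$ and $x\ne y$, then the line through $x$ and $y$ contains a centre.
\end{proposition}

\begin{proof}
Extend $n$ to a smooth vector field and put
\[
g(x,y)=-\frac{(n(x)\cdot z)(n(y)\cdot z)}{|z|}.
\]
This function is symmetric, and both $g$ and $\A g$ are $O(|z|)$. For $x\in\partial D$ and $s=n(x)\cdot v$, direct differentiation gives $N_xg=-s(2-s^2)+O(|z|)$. By \eqref{eq:normal}, $s\le C|z|$. Considering the two signs of $s$, we get
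\begin{equation}\label{eq:Ng}
N_xg\ge|n(x)\cdot v|-C|z| .
\end{equation}

By \eqref{eq:balance}, the number
\[
c=\frac{\int_{\partial D}b-\int_De}{|D|+|\partial D|}
\]
is positive. It is chosen so that the Neumann problem
\[
\Delta u=e+c\ \text{ in }D,\qquad \partial_nu=c-b\ \text{ on }\partial D
\]
has a smooth solution. Let $C_2$ be the constant of Lemma~\ref{lem:boundary}, and define
\[
\Phi=G+C_2\,g+\tfrac12\bigl(u(x)+u(y)\bigr)-M .
\]
The profiles are bounded above. Hence $\Phi\le0$ for a suitable constant $M$, and $\Phi\to-\infty$ uniformly as $|z|\to0$. Combining \eqref{eq:AG}, Lemma~\ref{lem:boundary} and \eqref{eq:Ng}, we obtain
\[
\A\Phi\ge\tfrac12c-C|z|,\qquad N_x\Phi\ge\tfrac12c-C|z| .
\]
By symmetry the second bound holds also for $N_y\Phi$. This gives \eqref{eq:drift} with $c_0=c/4$ and $\delta_0$ small. The last assertion follows from the form of the singular sets in Lemma~\ref{lem:singular}.
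\end{proof}

\subsection{Escape from the diagonal}

Along the pair process, $\Phi$ is a nonpositive local submartingale with drift at least $c_0$. It can therefore neither reach $-\infty$ nor remain defined forever.

\begin{lemma}[Escape time]\label{lem:escape}
Let $|x-y|<\delta_0$ and $(x,y)\notin\Sing$, and put $\tau=\inf\{t:|Z_t|=\delta_0\}$. Then $\E\tau\le|\Phi(x,y)|/c_0$, and almost surely the pair does not visit $\Sing$ during $[0,\tau]$.
\end{lemma}

\begin{proof}
For $m>|\Phi(x,y)|$, let $\tau_m$ be the first time at which $|Z|=\delta_0$ or $\Phi(X,Y)=-m$. Up to this time the pair stays in a compact set on which $\Phi$ is smooth. By \eqref{eq:ito} and \eqref{eq:drift},
\[
c_0\,\E(t\wedge\tau_m)+\E\bigl|\Phi(X_{t\wedge\tau_m},Y_{t\wedge\tau_m})\bigr|\le|\Phi(x,y)| .
\]
Let $t\to\infty$. Then $\E\tau_m\le|\Phi(x,y)|/c_0$, and the probability that $\Phi$ reaches $-m$ by time $\tau$ is at most $|\Phi(x,y)|/m$. Letting $m\to\infty$ proves both assertions.
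\end{proof}

To treat all starting points, we need to know that the pair does not linger on $\Sing$.

\begin{lemma}[Zero occupation of collinear positions]\label{lem:occupation}
Almost surely, the set of times at which $X_t\ne Y_t$ and $(X_t,Y_t)\in\Sing$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
For a centre $a$, put $E=(X-a)\wedge(Y-a)$. This is a continuous semimartingale with martingale part $\int Z\wedge dB$. Its coordinates therefore satisfy
\[
\sum_{i<j}d\langle E_{ij}\rangle_t=(d-1)|Z_t|^2\,dt .
\]
The occupation-time formula \cite[Chapter~VI]{RY} gives $\int\one_{\{E_{ij}=0\}}\,d\langle E_{ij}\rangle=0$ for each coordinate. Hence $\int\one_{\{E_t=0\}}|Z_t|^2\,dt=0$. The last assertion of Proposition~\ref{prop:lyapunov} completes the proof. On the torus, apply the same argument to each of the countably many choices of lifts of $X$, $Y$ and $a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ball} and~\ref{thm:torus}]
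Let $x\ne y$, and let $t_*\in(0,\infty]$ be the first time at which $X=Y$. Call a time $t$ \emph{good} if $|Z_t|<\delta_0$ and $(X_t,Y_t)\notin\Sing$. The good times form an open set. By Lemma~\ref{lem:occupation}, almost surely every open subinterval of $(0,t_*)$ on which $|Z|<\delta_0$ contains a good rational time. By Lemma~\ref{lem:escape} and the Markov property, almost surely after every good rational time the distance reaches $\delta_0$ in finite time, without the pair visiting $\Sing$.

Suppose that $(X_t,Y_t)\in\Sing$ and $|Z_t|<\delta_0$ at some finite $t\in(0,t_*]$. By continuity, $|Z|<\delta_0$ on an interval ending at $t$. This interval contains a good rational time, which is a contradiction. Since $\Sing$ contains the diagonal, it follows that $t_*=\infty$ and that
\begin{equation}\label{eq:avoid}
(X_t,Y_t)\notin\Sing\cap\{|z|<\delta_0\}\qquad\text{for all }t>0 .
\end{equation}
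Likewise, $|Z|$ cannot stay below $\delta_0$ on a half-line, because this half-line would contain a good rational time. Hence $|Z_t|\ge\delta_0$ at arbitrarily large times.
\end{proof}

\section{Invariant laws off the diagonal}\label{sec:invariant}

To estimate time averages, we cut $\Phi$ off at a fixed distance from the diagonal. This produces a boundary term containing the unbounded factor $|\Phi|$. We first control that term.

\subsection{Two local time estimates}

Let $\rho(x)=\operatorname{dist}(x,\partial D)$. Fix $\rho_0>0$ smaller than every $\varepsilon r_j$ and, in the Euclidean case, smaller than $\eta/10$. The set $\{\rho\le\rho_0\}$ consists of disjoint collars of the boundary spheres, and $\rho$ is smooth on it. Choose $\delta\le\delta_0/4$ so small that the $2\delta$-neighbourhood of each collar meets no other boundary sphere and no support of another profile. Put
\[
\Sing_1=\Sing\cap\{|z|\le2\delta\},\qquad J=[\delta/2,\delta],\qquad
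\pi_t=\frac1t\int_0^t\PP(|Z_s|\ge\delta/4)\,ds .
\]

\begin{lemma}[Local time in the cutoff region]\label{lem:cutoff}
There is $C$ such that, whenever $|x-y|\ge\delta_0$, $t\ge1$ and $0<\alpha<\rho_0$,
\begin{align}
\E\int_0^t\one_J(|Z_s|)\,\Phi(X_s,Y_s)^2\,d\Lambda_s&\le Ct,\label{eq:square}\\
\E\int_0^t\one_J(|Z_s|)\,d\Lambda_s&\le Ct\,(\alpha+\pi_t/\alpha).\label{eq:small}
\end{align}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\ell^X$. By \eqref{eq:avoid}, the pair never visits the compact set $\Sing_1$. Suppose that $T$ is bounded and smooth outside $\Sing_1$, and that $\A T$, $N_xT$ and $N_yT$ are bounded below. Then \eqref{eq:ito}, localization and Fatou's lemma give
\begin{equation}\label{eq:test}
\E\int_0^t\bigl(\A T\,ds+N_xT\,d\ell^X_s+N_yT\,d\ell^Y_s\bigr)\le2\sup|T| .
\end{equation}
Fix a smooth function $\vartheta\ge0$ equal to $1$ on $J$ and supported in $(\delta/4,2\delta)$.

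For $x$ in the collar of a sphere with centre $a$, let
\[
h=\frac{|(x-a)\wedge(y-a)|}{|z|},\qquad w=3h+\rho(x).
\]
Thus $h$ is the distance from $a$ to the line through $x$ and $y$. If $h=0$ and $|z|\le2\delta$, then $(x,y)\in\Sing_1$, by the choice of $\rho_0$. Let $\chi_1\ge0$ be smooth, equal to $1$ near zero and supported in $[0,\rho_0)$. Take
\[
T=\vartheta(|z|)\,\chi_1(\rho(x))\sqrt w ,
\]
extended by zero outside the collars. At fixed $z$, we have $|\nabla h|=1$ and $\Delta h=(d-2)/h\ge3/w$. Hence $|\nabla w|\le4$ and
\[
\Delta\sqrt w\ge\frac{9/w-C}{2\sqrt w}-\frac{16}{4w^{3/2}}=\frac{1-Cw}{2w^{3/2}},
\]
which is bounded below. On the support of $\chi_1'$, the function $w$ is bounded away from zero. Therefore $\A T\ge-C$.

On the support of $T$, a particle lying on $\partial D$ lies on the sphere with centre $a$, and the corresponding normal derivative of $h$ is $O(h)$. Consequently
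\[
N_xT\ge\frac{\vartheta(|z|)}{2\sqrt{3h}}-C,\qquad N_yT\ge-C .
\]
By \eqref{eq:test} and \eqref{eq:localtime},
\[
\E\int_0^t\one_J(|Z_s|)\,h^{-1/2}\,d\ell^X_s\le Ct .
\]
If $x\in\partial D$ and $|z|\in J$, Lemma~\ref{lem:singular}(i) gives $|\Phi|\le C+|\log h|$. Since $h$ is bounded, $\Phi^2\le Ch^{-1/2}$. This proves \eqref{eq:square}.

For \eqref{eq:small}, let $\phi$ be smooth on $[0,\infty)$, with $\phi(0)=0$, $\phi'(0)=1$ and $\phi=0$ on $[1,\infty)$. Take $T=\vartheta(|z|)\,\alpha\,\phi(\rho(x)/\alpha)$. Then
\[
N_xT=\vartheta(|z|),\qquad |T|+|N_yT|\le C\alpha,\qquad |\A T|\le C\alpha^{-1}\one_{\{|z|\ge\delta/4\}} .
\]
Apply \eqref{eq:test} and \eqref{eq:localtime} once more.
\end{proof}

\subsection{Time averages and the invariant law}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Suppose first that $|x-y|\ge\delta_0$. Let $\theta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. The function $\Psi=-\theta(|z|)\Phi$, extended by zero for $|z|\ge\delta$, is nonnegative and smooth outside $\Sing_1$. It vanishes at the starting point. By \eqref{eq:drift},
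\[
\A\Psi\le-c_0\one_{\{|z|\le\delta/2\}},\qquad N_x\Psi,\ N_y\Psi\le C|\Phi|\,\one_J(|z|).
\]
Apply \eqref{eq:ito} with localization, followed by the Cauchy--Schwarz inequality and Lemma~\ref{lem:cutoff}. For $t\ge1$ this gives
\[
c_0(1-\pi_t)\le\frac Ct\,\E\int_0^t\one_J(|Z_s|)\,|\Phi(X_s,Y_s)|\,d\Lambda_s\le C_3\,(\alpha+\pi_t/\alpha)^{1/2}.
\]
Choose $\alpha<\min(\rho_0,1/2)$ with $C_3\sqrt{2\alpha}\le c_0/2$. If $\pi_t<\alpha^2$, the inequality would give $\pi_t\ge1/2$, a contradiction. Hence $\pi_t\ge\alpha^2$ for all $t\ge1$.

From any distinct starting points, the pair reaches $\{|z|\ge\delta_0\}$ in finite time, as shown in Section~\ref{sec:separation}. The strong Markov property and Fatou's lemma now give \eqref{eq:fraction} with $p=\min(\alpha^2,\delta/4)$.

By Lemma~\ref{lem:distance} and \eqref{eq:localtime}, the position of each particle at a fixed time depends continuously in probability on its starting point. Thus the pair is a Feller process on the compact space $\overline D{}^2$. By the Krylov--Bogoliubov argument, any weak limit point $\mu$, as $t\to\infty$, of the measures
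\[
\frac1t\int_0^t\PP\bigl((X_s,Y_s)\in\cdot\,\bigr)\,ds
\]
is invariant. The set $\{|z|\ge p\}$ is closed, so \eqref{eq:fraction} gives $\mu(|z|\ge p)\ge p$. The diagonal is preserved by pathwise uniqueness, and its complement is preserved by \eqref{eq:conclusion}. The normalized restriction of $\mu$ to this complement is therefore the required invariant law.
\end{proof}

\end{document}
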